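\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,left=3cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}
\newcommand{\co}{\mathcal{O}}
\newcommand{\gp}{\mathbb{P}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\NRed}{\mathit{NRed}}
\newcommand{\Red}{\mathit{Red}}

\title{\bf On the Galindo--Monserrat Criterion for Algebraic Integrability of Plane Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The question of recognizing the foliations of the complex projective plane that have a rational first integral goes back to Darboux \cite{dar} and Poincar\'e \cite{poi}. Lins Neto \cite{l-n} showed that the degree of the integral is not bounded by the degree of the foliation and the analytic types of its singularities, even when these are non-degenerate. For non-degenerate foliations of degree $r\neq1$, Galindo and Monserrat \cite[Th.~1]{gm} stated that integrability is equivalent to five conditions (a)--(e), recalled in Section 3. Two of them are numerical, and the others concern a pencil spanned by two curves $H_1=0$ and $H_2=0$.

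This note gives a short proof of that criterion, with one reservation. Condition (d) asks the \emph{curve} $H_1H_2=0$ to be quasi-homogeneous at the base points, whereas the proof of sufficiency in \cite{gm} uses that the \emph{function} $H_1/H_2$ is. The second property, which we call (q), does not follow from the first. In Example \ref{ejemplo}, (a)--(d) hold and the intermediate conclusion drawn from them in \cite{gm} is false.

In Theorem \ref{principal} we prove the necessity of (a)--(e) exactly as stated, the necessity of (q), and the sufficiency of (a)--(e) together with (q). This covers every case in which the original argument is valid. In Theorem \ref{literal} we do without (q) when the multiple components of the pencil have large enough degree. \emph{We do not prove that (a)--(e) alone suffice in general}, and we know of no counterexample.

The original proof shows that the foliation $\ch$ defined by the pencil is non-degenerate, of degree $r$, and has the same singular set as the given one. It relies on Saito's theorem \cite{saito}, the topological invariance of weights, a formula of Poincar\'e, a theorem of Campillo and Olivares \cite{cam-oli} and two results from \cite{gm06}. Our proof invokes none of these. It needs only the inequality $\deg\ch\leq r$, which follows from B\'ezout's Theorem and a one-line Jacobian identity, so the singularities of $\ch$ never have to be classified. The same computation, with equalities, gives Poincar\'e's formula in the other direction. Our two lemmas are known, and we include their short proofs.

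\section{Plane foliations, weights and pencils}

A foliation $\cf$ of degree $r$ on $\gp^2$ is given by a homogeneous 1-form $\Omega$, annihilated by the radial vector field, whose coefficients are coprime and of degree $r+1$. Equivalently, $\Omega$ is a section of $\Omega^1_{\gp^2}(r+2)$ with finite zero scheme. This scheme has length $r^2+r+1$, and $\cf$ is \emph{non-degenerate} if it is reduced. Following \cite{gm}, we assume that $\cf$ is non-degenerate and that the eigenvalues at each singular point $p$ are proportional to coprime integers $(\delta_p,\rho_p)$. The set $\Red(\cf)$ of \emph{reduced} singularities consists of those with $\delta_p/\rho_p<0$. The others form $\NRed(\cf)$, and for them we take $\delta_p\geq\rho_p>0$. The subscript $p$ is omitted when the point is fixed.

A \emph{rational first integral} is a non-constant rational function $R$ with $\dd R\wedge\Omega=0$. If there is one, there is a \emph{primitive} one $F/G$: every first integral is a rational function of $F/G$, and the general member of the pencil spanned by $F$ and $G$ is irreducible.

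We use two classical local facts, valid for any foliation (see \cite{brun,iy}).
\begin{itemize}
\item[(L1)] Exactly one invariant branch passes through a regular point, and it is smooth. Exactly two pass through a non-degenerate singularity with negative quotient of eigenvalues (Briot--Bouquet).
\item[(L2)] At a singularity with coprime eigenvalues $\delta\geq\rho>0$ there are analytic coordinates $u,v$ in which the foliation is generated by
\[
\xi_p=(\delta u+\varepsilon v^{\delta})\,\partial_u+\rho v\,\partial_v ,
\]
where either $\varepsilon=0$ or $\varepsilon=\rho=1$ (Poincar\'e--Dulac).
\end{itemize}

For $p\in\NRed(\cf)$, give $u$ the weight $\delta$ and $v$ the weight $\rho$, and let $w_p(f)$ be the least weight of a monomial of the germ $f$. Intersection multiplicities satisfy
\begin{equation}\label{bez}
i_p(f,g)\geq\frac{w_p(f)\,w_p(g)}{\rho\delta},
\end{equation}
with equality if $f$ and $g$ are weighted-homogeneous and coprime. Indeed, the substitution $(u,v)=(s^\delta,t^\rho)$ multiplies intersection numbers by $\rho\delta$ and turns $w_p$ into the usual multiplicity.

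Let $\pi:X_\cf\to\gp^2$ be the minimal resolution of $\cf$. The centers over $p\in\NRed(\cf)$ define a simple complete ideal $I_p$, and a divisor $D_p$ by $I_p\co_{X_\cf}=\co_{X_\cf}(-D_p)$. Given positive integers $d$ and $\bk=(k_p)_{p\in\NRed(\cf)}$, the sheaf considered in \cite{gm} is
\[
\mathcal L(\cf,d,\bk)=\pi^*\co_{\gp^2}(d)\otimes\co_{X_\cf}\Bigl(-\sum k_pD_p\Bigr).
\]
Here and below, sums run over $\NRed(\cf)$. If $\varepsilon=0$, the resolution follows Euclid's algorithm on $(\delta,\rho)$, and its centers are the base points of $(u^\rho,v^\delta)$. If $\varepsilon=1$, the blowing-up $u=u_1v$ replaces $\delta$ by $\delta-1$ in (L2), and no point outside this chart needs to be blown up. The centers are then the first $\delta$ points on $u=0$, just as for $\varepsilon=0$. In both cases $\pi_*\co_{X_\cf}(-kD_p)$ is, at $p$, the integral closure of $(u^\rho,v^\delta)^k$, which is the ideal $\{w_p\geq k\rho\delta\}$. Thus $H^0(X_\cf,\mathcal L(\cf,d,\bk))$ is the space
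\[
V(d,\bk)=\{\text{forms $H$ of degree $d$}\mid w_p(H)\geq k_p\rho_p\delta_p\text{ for all }p\in\NRed(\cf)\},
\]
and the resolution will play no further role.

Two coprime forms $H_1,H_2$ of degree $d\geq 1$ define a foliation $\ch$ with first integral $H_1/H_2$. Its form $\Omega'$ and its degree $r'$ are given by
\begin{equation}\label{darboux}
H_1\,\dd H_2-H_2\,\dd H_1=\Delta\,\Omega',\qquad r'=2d-2-\deg\Delta,
\end{equation}
where $\Delta$ is the greatest common divisor of the coefficients on the left. The factors of $\Delta$ are the multiple components of the members of the pencil. A \emph{singular point} of a member means a singular point of its support. This is the usage of \cite{gm}, where such points are finite in number even when there are multiple components.

By \emph{local equations} $h_1,h_2$ of $H_1,H_2$ we mean their expressions in one and the same analytic trivialization of $\co_{\gp^2}(d)$. Then $h_1\,\dd h_2-h_2\,\dd h_1$ is a local expression of $\Delta\Omega'$. Write $\dd h_1\wedge\dd h_2=J\,\dd u\wedge\dd v$. If a vector field $\xi$ satisfies $\xi(h_1)=h_1$ and $\xi(h_2)=h_2$, contraction with $\xi$ gives
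\begin{equation}\label{jac}
h_1\,\dd h_2-h_2\,\dd h_1=J\;\iota_\xi(\dd u\wedge\dd v).
\end{equation}

\section{Characterization of algebraically integrable foliations}

We begin with the local form of a first integral, which was known to Poincar\'e \cite{poi} (see also \cite[Sect.~2]{zam}).

\begin{lem}\label{local}
Let $p\in\NRed(\cf)$, and let $h_1,h_2$ be coprime germs at $p$ whose quotient is a non-constant first integral of $\cf$. Then $\varepsilon=0$ and, after multiplying both germs by the same unit, $h_i=Q_i(u^\rho,v^\delta)$, where $Q_1,Q_2$ are coprime binary forms of the same degree $k\geq1$.
\end{lem}

\begin{proof}
Since $h_2\,\xi_p(h_1)=h_1\,\xi_p(h_2)$, there is a germ $\kappa$ with $\xi_p(h_i)=\kappa h_i$ for $i=1,2$. Put $c=\kappa(p)$. The flow $\varphi_t$ of $\xi_p$ contracts a neighborhood of $p$ exponentially as $t\to-\infty$. Hence $g=\int_{-\infty}^0(\kappa-c)\circ\varphi_t\,\dd t$ is holomorphic, and $\xi_p(g)=\kappa-c$. Replacing $h_i$ by $e^{-g}h_i$, we get $\xi_p(h_i)=c\,h_i$.

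On the polynomials of weight $m$, the field $\xi_p$ acts as multiplication by $m$ plus the nilpotent operator $\varepsilon v^\delta\partial_u$. So $h_1$ and $h_2$ are weighted-homogeneous of weight $c$, and $\varepsilon\,\partial_uh_i=0$. As they are not proportional, $c>0$ and $\varepsilon=0$. As they are coprime, a pure power of $u$ and a pure power of $v$ occur among their monomials. Therefore $c=k\rho\delta$ for an integer $k\geq1$, and the monomials of this weight are those of degree $k$ in $u^\rho,v^\delta$.
\end{proof}

The next lemma is due to G\'omez-Mont and Kempf \cite{gmk}, and was extended to degenerate foliations in \cite{cam-oli}. The proof is the standard Koszul argument.

\begin{lem}\label{koszul}
Assume that $r\neq1$. A foliation of degree $r'\leq r$ which is singular at every singular point of $\cf$ coincides with $\cf$.
\end{lem}

\begin{proof}
Let $E=\Omega^1_{\gp^2}(r+2)$, and let $\mathcal I$ be the ideal sheaf of the zero scheme of $\Omega$, which is reduced. The Koszul resolution $0\to\co_{\gp^2}(-2r-1)\to E^\vee\to\mathcal I\to0$, tensored with $E$, reads
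\[
0\longrightarrow\Omega^1_{\gp^2}(1-r)\longrightarrow\mathcal End(E)\longrightarrow\mathcal I\otimes E\longrightarrow0 .
\]
Now $H^1(\Omega^1_{\gp^2}(j))=0$ for $j\neq0$, and the global endomorphisms of $\Omega^1_{\gp^2}$ are scalars \cite{oss}. Thus $\Omega$ spans $H^0(\mathcal I\otimes E)$. If $\Omega'$ defines the second foliation and $P\neq0$ is a form of degree $r-r'$, then $P\Omega'$ belongs to this space.
\end{proof}

Denote by $S(a,b,k)$ the topological type of the germ $x^{ka}+y^{kb}=0$. The conditions of \cite[Th.~1]{gm} on a pair $(d,\bk)$ are the following.
\begin{itemize}
\item[(a)] $d^2=\sum k_p^2\rho_p\delta_p$.
\item[(b)] $d(r+2)=\sum k_p(\rho_p+\delta_p)$.
\item[(c)] $\dim V(d,\bk)=2$.
\item[(d)] There are $H_1,H_2\in V(d,\bk)$ such that, at every $p\in\NRed(\cf)$, their germs are equisingular, and the germ of $H_1H_2$ is reduced, of type $S(\rho_p,\delta_p,2k_p)$, with equal Milnor and Tjurina numbers.
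\item[(e)] Every point of $\Red(\cf)$ is singular on some curve of the linear system $V(d,\bk)$.
\end{itemize}
The Milnor and Tjurina numbers of a reduced germ $h$ are the colengths of $(\partial_uh,\partial_vh)$ and $(h,\partial_uh,\partial_vh)$. Their equality in (d) therefore says that $\xi(h_1h_2)=2h_1h_2$ for some germ of vector field $\xi$. The corresponding condition on the pair is:
\begin{itemize}
\item[(q)] At every $p\in\NRed(\cf)$, the forms in (d) have local equations $h_1,h_2$ with $\xi(h_1)=h_1$ and $\xi(h_2)=h_2$ for some germ of holomorphic vector field $\xi$.
\end{itemize}

\begin{teo}\label{principal}
A non-degenerate foliation $\cf$ of degree $r\neq1$ has a rational first integral if and only if some pair $(d,\bk)$ satisfies {\rm(a)--(e)} and {\rm(q)}. In that case, the quotient of any two linearly independent forms of $V(d,\bk)$ is a primitive first integral.
\end{teo}

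\begin{proof}
\emph{Necessity.} Consider the pencil of a primitive first integral, and let $d$ be its degree. Infinitely many invariant branches pass through a base point, so by (L1) the base points lie in $\NRed(\cf)$. Near a point of $\Red(\cf)$ the first integral is thus a holomorphic map to $\gp^1$, constant on both invariant branches. The member through that point contains both branches, and so is singular there.

At each $p\in\NRed(\cf)$, let $k_p$ be the integer given by Lemma \ref{local}. The pencil is then contained in $V(d,\bk)$, and (e) is proved. Take general members $H_1,H_2$. The curve $H_1=0$ is irreducible and, by Bertini's Theorem, smooth outside the base points. At $p$, each $h_i=Q_i(u^\rho,v^\delta)$ is, up to a constant, a product of $k_p$ binomials $u^\rho-\lambda v^\delta$, and the $2k_p$ values of $\lambda$ are distinct and non-zero. The field $\xi=\xi_p/(k_p\rho\delta)$ satisfies $\xi(h_i)=h_i$. This gives (d) and (q). B\'ezout's Theorem for $H_1$ and $H_2$, with equality in (\ref{bez}), gives (a).

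For (b), we intersect $H_1$ with $\Delta$. At a point of $H_1=0$ that is not a base point, $\Delta\Omega'=-H_2\,\dd H_1\neq0$. So the two curves meet only in $\NRed(\cf)$. At such a point, (\ref{jac}) shows that $\Delta$ equals $J$ up to a unit, because $\xi$ has an isolated zero. Moreover, $J$ is weighted-homogeneous of weight $2k_p\rho\delta-\rho-\delta$. Since $\ch=\cf$, formulas (\ref{bez}) and (\ref{darboux}) give
\[
d(2d-2-r)=d\deg\Delta=\sum k_p(2k_p\rho_p\delta_p-\rho_p-\delta_p),
\]
which is (b), in view of (a).

For (c), let $H\in V(d,\bk)$. Choose $\lambda$ so that $H-\lambda H_2$ vanishes at a point of $H_1=0$ that is not a base point. By (\ref{bez}) and (a), the local intersection numbers of $H-\lambda H_2$ and $H_1$ add up to more than $d^2$. As $H_1$ is irreducible, it divides $H-\lambda H_2$. Hence $H_1$ and $H_2$ span $V(d,\bk)$.

\smallskip
\emph{Sufficiency.} Let $B=\gcd(H_1,H_2)$. It vanishes at no point of $\NRed(\cf)$, since $H_1H_2$ is reduced there. B\'ezout's Theorem for $H_1/B$ and $H_2/B$, together with (\ref{bez}) and (a), gives $(d-\deg B)^2\geq d^2$. Thus $H_1$ and $H_2$ are coprime, and their common zeros are exactly the points of $\NRed(\cf)$. They span $V(d,\bk)$ by (c). By (L1) and (e), the foliation $\ch$ they define is singular at every singular point of $\cf$. By Lemma \ref{koszul}, the equality $\ch=\cf$ will follow from $r'\leq r$.

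Let $p\in\NRed(\cf)$. By (q) and (\ref{jac}), $J$ divides $\Delta\Omega'$ at $p$. The zeros of $\Omega'$ are isolated, so $J$ divides $\Delta$, and
\[
w_p(\Delta)\geq w_p(J)\geq 2k_p\rho_p\delta_p-\rho_p-\delta_p .
\]
Intersect $\Delta$ with a member of the pencil sharing no component with it. By (\ref{bez}), (a) and (b),
\[
d\deg\Delta\geq\sum k_p(2k_p\rho_p\delta_p-\rho_p-\delta_p)=d(2d-2-r).
\]
By (\ref{darboux}), this says that $r'\leq r$. So $H_1/H_2$ is a first integral of $\cf$.

Finally, let $F/G$ be a primitive first integral, in lowest terms. Then $H_i=P_i(F,G)$ for binary forms $P_1,P_2$ of some degree $e\geq1$. By Lemma \ref{local}, all non-zero forms $P(F,G)$ with $P$ of degree $e$ have the same weight at each $p\in\NRed(\cf)$. They all belong therefore to $V(d,\bk)$, and (c) forces $e=1$.
\end{proof}

\begin{rem}
Condition (q) is used tacitly in \cite{gm}. From (d), Saito's theorem provides coordinates in which $h_i=e_i\,Q_i(u^\rho,v^\delta)$, with units $e_1,e_2$. The proof of \cite[Prop.~1]{gm}, to which that of \cite[Th.~1]{gm} refers, then identifies the foliations defined by $h_1/h_2$ and by $Q_1/Q_2$. This requires the field $\eta=\delta u\,\partial_u+\rho v\,\partial_v$ to annihilate $e_1/e_2$. When it does, $\eta(h_i)=\kappa h_i$ for a single unit $\kappa$, and $\eta/\kappa$ satisfies (q). From that identification, the equality $r'=r$ is deduced in \cite{gm} using only (a)--(d). The next example shows that this deduction fails.
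\end{rem}

\begin{exa}\label{ejemplo}
Let $\cf$ be the foliation of degree $2$ given, for $x=X/Z$ and $y=Y/Z$, by
\[
x(1-x-2y)\,\partial_x+y(1-2x-y)\,\partial_y .
\]
Its seven singular points, their eigenvalues and our choice of $\bk$ are
\[
\begin{array}{c|cccc|ccc}
p&(0{:}0{:}1)&(1{:}0{:}1)&(0{:}1{:}1)&(1{:}1{:}0)&(1{:}0{:}0)&(0{:}1{:}0)&(1{:}1{:}3)\\ \hline
(\delta_p,\rho_p)&(1,1)&(1,1)&(1,1)&(3,1)&(1,-1)&(1,-1)&(3,-1)\\
k_p&2&1&1&1&&&
\end{array}
\]
For $d=3$, conditions (a) and (b) read $9=4+1+1+3$ and $12=4+2+2+4$. At $(1{:}1{:}0)$, the invariant lines $Z=0$ and $X=Y$ have weights $3$ and $1$. It follows that $V(3,\bk)$ has the basis
\[
(X-Y)^3-(X^2-Y^2)Z,\qquad XYZ,
\]
so (c) holds. At the four non-reduced singularities, the union of two general members has an ordinary quadruple point, two nodes and an $A_5$ point. Singularities of these types are always quasi-homogeneous, and (d) holds. However, no member of the pencil has a multiple component. Thus $\Delta$ is constant and $r'=4\neq r$.

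This is not a counterexample to the statement of \cite[Th.~1]{gm}. Condition (e) holds at $(1{:}0{:}0)$ and $(0{:}1{:}0)$, but fails at $(1{:}1{:}3)$.
\end{exa}

We end with what we can prove from (a)--(e) without (q). The Chern class count used below is the one underlying the du Plessis--Wall bounds \cite{p-w}; compare \cite{ellia}.

\begin{teo}\label{literal}
Let $\cf$ be a non-degenerate foliation of degree $r\neq1$, and assume {\rm(a)--(e)}. Then $H_1/H_2$ is a first integral of $\cf$, necessarily primitive, if and only if
\[
\deg\Delta\geq\min\{r,\;2d-2-r\}.
\]
\end{teo}

\begin{proof}
The first and last paragraphs of the proof of sufficiency above do not use (q). So $H_1$ and $H_2$ are coprime, and $H_1/H_2$ is a primitive first integral as soon as $r'\leq r$, that is, $\deg\Delta\geq2d-2-r$. Conversely, if it is a first integral then $\deg\Delta=2d-2-r$. It remains to show that $\deg\Delta\geq r$ implies $r'\leq r$.

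Put $H=H_1H_2$. Each component of the curve $C:H=0$ contains a base point, so $C$ is reduced by (d). Let $\tau$ be the sum of its Tjurina numbers, and let $m$ be the number of points of $\Red(\cf)$ outside $C$. By (d), each $p\in\NRed(\cf)$ contributes $(2k_p\rho_p-1)(2k_p\delta_p-1)$ to $\tau$. By (e), each point of $\Red(\cf)\cap C$ contributes at least $1$. Using (a) and (b), we get
\begin{equation}\label{tau}
\tau\geq4d^2-2d(r+2)+(r^2+r+1)-m .
\end{equation}

The partial derivatives of $H$ give a map $\co_{\gp^2}^{\oplus3}\to\co_{\gp^2}(2d-1)$ whose cokernel has length $\tau$. Its kernel $\mathcal S$ is a vector bundle of rank two, and Whitney's formula gives
\[
c_2(\mathcal S(r'))=r'^2-r'(2d-1)+(2d-1)^2-\tau .
\]
Let $\theta$ be a homogeneous vector field of degree $r'$ defining $\ch$. Since $C$ is invariant, we may subtract a multiple of the radial field so that $\theta(H)=0$. Then $\theta$ is a section of $\mathcal S(r')$. Its zeros are singular points of $\ch$ or of $C$, and so are finite in number. At a singular point of $\ch$ outside $C$, the vector $\theta$ is radial and annihilates $H$, so it vanishes by Euler's formula. Therefore $m\leq c_2(\mathcal S(r'))$. Combined with (\ref{tau}), this becomes
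\[
(r'-r)(r'+r+1-2d)\geq0 .
\]
The second factor equals $r-1-\deg\Delta$, which is negative. Hence $r'\leq r$.
\end{proof}

\begin{rem}
The case of \cite[Th.~1]{gm} that is settled neither here nor by the original argument is therefore that of a pencil satisfying (a)--(e) with $\deg\Delta<\min\{r,2d-2-r\}$. The literal statement, including its last assertion, is equivalent to the non-existence of such pencils.
\end{rem}

\end{document}
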